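# Even sets of nodes are bundle symmetric of rank seven

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We work over an algebraically closed field $k$ of characteristic $\ne2$. Let $F\subseteq\mathbb P^3$ be a surface of degree $d$. Following Casnati and Catanese [C–C], a *$\delta/2$–quadratic sheaf* on $F$ is a coherent, reflexive, locally Cohen–Macaulay sheaf $\mathcal F$ with a symmetric isomorphism $\mathcal F(\delta)\cong\mathcal Hom(\mathcal F,\mathcal O_F)$.

The basic example comes from a set $\Delta$ of nodes on a nodal surface which is *even* ($\delta=0$) or *half–even* ($\delta=1$, $d$ even). This means that, on the minimal resolution, the sum of the curves over $\Delta$ and $\delta$ times a plane section is divisible by $2$ in the Picard group. The corresponding double cover gives a quadratic sheaf of rank one, which needs two generators at the points of $\Delta$ and is invertible on the rest of $F$.

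Fix an invertible sheaf $L$ on a variety $X$. A *symmetric resolution of rank $r$* of a coherent sheaf $\mathcal F$ is an exact sequence
$$0\to\check{\mathcal E}\otimes L\xrightarrow{\ \varphi\ }\mathcal E\to\mathcal F\to0\tag{0.1}$$
with $\mathcal E$ locally free of rank $r$ and $\varphi$ symmetric. Theorem 0.3 of [C–C] says that every $\delta/2$–quadratic sheaf on $F\subseteq\mathbb P^3$ has one, with $L=\mathcal O(-d-\delta)$. The rank of the bundle constructed there depends on the cohomology of $\mathcal F$ and is unbounded: for a general linear symmetric determinant it is $d$. We show that the rank can be prescribed, subject only to parity and to local conditions.

**Definition 0.2.** Put $\mu(x):=\dim\mathcal F\otimes k(x)$. An integer $r\ge7$ is *admissible* for $\mathcal F$ if $r\ge\mu(x)+4$ at every closed point, and $r\ge\mu(x)+6$ at all but finitely many closed points.

**Theorem 0.3.** *Let $\mathcal F$ be a $\delta/2$–quadratic sheaf on a surface $F\subseteq\mathbb P^3$ of degree $d$, and let $r$ be admissible. Then $\mathcal F$ has a symmetric resolution of rank $r$ with $L=\mathcal O(-d-\delta)$ if and only if $r(d+\delta)\equiv c_1(\mathcal F)\pmod 2$, where $c_1$ is taken on $\mathbb P^3$.*

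For sets of nodes this gives the optimal uniform bound.

**Corollary 0.4.** *Let $\Delta$ be an even (resp. half–even) set of nodes on a nodal surface $F\subseteq\mathbb P^3$ of any degree $d$. There is a symmetric map $\varphi\colon\check{\mathcal E}(-d-\delta)\to\mathcal E$, with $\mathcal E$ locally free of rank $7$ (resp. $8$), such that $\det\varphi$ is an equation of $F$ and $\Delta$ is the locus where $\varphi$ has corank at least $2$.*

*If $k$ is not algebraic over a finite field, then $7$ cannot be lowered for any $d\ge15$, and $8$ cannot be lowered for any even $d\ge16$.*

The reduction of the rank works on every threefold.

**Theorem 0.5.** *Let $X$ be a smooth projective threefold and let $\mathcal F$ have a symmetric resolution of rank $r_0$. Then it has one, with the same $L$, of every admissible rank $r\equiv r_0\pmod2$.*

In higher dimension we determine the bound only up to a factor of about $2$.

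**Theorem 0.6.** *Let $X$ be a projective variety of dimension $n$, let $\mathcal F$ have a symmetric resolution of rank $r_0$, and put $\mu:=\max\mu(x)$. Then $\mathcal F$ has one of every rank $r\ge\mu+2^{n+1}+3n$ with $r\equiv r_0\pmod 2$.*

*If $n\ge2$ and $k$ is not algebraic over a finite field, there are such sheaves on $\mathbb P^n$ with $\binom{\mu+1}2\le n$ for which the least possible rank is $2^n$.*

The existence of (0.1) for even sets was conjectured by Barth and Catanese, and was proved in [C–C] by the method of Walter [Wa]. Eisenbud, Popescu and Walter [E–P–W] stated the parity condition needed on $\mathbb P^n$ and showed that it can fail. Kuznetsov [Ku] proved that on $\mathbb P^n$ the resolution is unique up to hyperbolic equivalence and a standard summand. For $d\le6$, resolutions of small rank are exhibited in [C–C] and [C–T]. We know of no earlier bound independent of $d$.

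At the generic point of a threefold, the bound $8$ is the theorem of Tsen and Lang. The difficulty is that a rational isotropic vector has base points, so that splitting it off gives only a reflexive sheaf. This step is carried out in section 1. In section 2 we remove the singularities of that sheaf without changing its rank, by modifications along surfaces modelled on Kneser's neighbouring lattices [Kn]. Section 3 contains the lower bounds, an application to unramified forms, and the proof of theorem 0.6.

## 1. A reflexive resolution of $\mathcal F$

In sections 1 and 2, $X$, $\mathcal F$ and $r$ are as in theorem 0.5. We write $K:=k(X)$, $F:=\operatorname{Supp}\mathcal F$, and $\Sigma$ for the finite set where $r<\mu(x)+6$. A curve is irreducible, and a stalk "at a curve" is the stalk at its generic point.

A *form* on a locally free sheaf $V$ is a symmetric bilinear map $b$, possibly degenerate, with values in $L$. We trivialize $L$ in local arguments. The *cokernel* of the form is that of $V\to\check V\otimes L$. For a map $v\colon P\to V$ of locally free sheaves, let $v^*\colon V\to\check P\otimes L$ be $u\mapsto b(v(\cdot),u)$. We call $v$ *isotropic* if $v^*v=0$, and *regular* if $v^*$ is surjective. We use the following standard facts.

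**(A)** Over a local ring, a regular isotropic $P\subseteq V$ yields a decomposition $V=(P\oplus\check P)\perp V_0$ with hyperbolic first summand. Thus $P^\perp/P$ is free, and its cokernel is canonically that of $V$.

**(B)** A non–degenerate form in more than $2^j$ variables over a field of transcendence degree $j$ over $k$ is isotropic (Tsen–Lang). Regular isotropic frames are parametrized by a smooth scheme, so Hensel's lemma applies to them.

**(C)** Let $A_i$ be the local rings of a reduced surface at finitely many curves. Then $\prod\widehat A_i$ is open in its total ring of fractions. That ring is a product of completions $E_w$ of the function fields of the components, at distinct discrete valuations. A rational function lying in $\widehat A_i$ lies in $A_i$. Moreover, the cone of zeros of an isotropic non–degenerate form in at least three variables satisfies weak approximation.

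Let $W$ be a $K$–vector space with a non–degenerate form. A *lattice* is a coherent reflexive subsheaf $\mathcal V$ of $W$ which spans $W$ and satisfies $b(\mathcal V,\mathcal V)\subseteq L$. It is locally free outside a finite set. It is determined by its stalks in codimension one, and finitely many of these may be changed at will. Put
$$\mathcal V^\#:=\{u\in W: b(u,\mathcal V)\subseteq L\}\cong\check{\mathcal V}\otimes L.$$
Both $\mathcal V^\#/\mathcal V$ and $\mathcal F$ embed in the direct sum of their stalks in codimension one.

**Definition 1.1.** A *model* of $\mathcal F$ is a lattice $\mathcal V$, together with identifications of $\mathcal V^\#/\mathcal V$ and $\mathcal F$ in codimension one under which their stalks at all curves agree.

The two sheaves then agree outside a finite set. They also agree at every closed point where $\mathcal V$ is free, because both have depth $\ge2$ there. Hence $b$ has corank $\mu(x)$ wherever $\mathcal V$ is free, and a locally free model is the same thing as a symmetric resolution.

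Let $D\subseteq X$ be a reduced surface with no component in $F$. Let $x\in D$ be a point, not necessarily closed, where the model $\mathcal V$ is free. Put $R:=\mathcal O_{X,x}$ and let $t$ be an equation of $D$. A *pair* $(v,B)$ consists of a map $v\colon R^h\to\mathcal V_x$ and a matrix $B$ with $v^*v=t(B+B^T)$. We set
$$\mathcal V(v,B):=\{u-t^{-1}v\alpha\ :\ u\in\mathcal V_x,\ \alpha\in R^h,\ v^*u\equiv B\alpha \bmod t\}.$$
This construction commutes with localization and changes nothing outside $D$.

**Lemma 1.2.** *If $v$ is regular, or if $B$ is invertible, then $\mathcal V(v,B)$ is a free lattice with the same cokernel as $\mathcal V_x$.*

*Proof.* Add a hyperbolic summand $R^h\oplus R^h$ to $\mathcal V_x$, and put $w(c):=(vc,tc,-B^Tc)$. This map is isotropic. It is regular because
$$w^*(u,\alpha,\beta)=v^*u-B\alpha+t\beta.$$
The map $(u,\alpha,\beta)\mapsto u-t^{-1}v\alpha$ induces an isometry of $w^\perp/w$ onto $\mathcal V(v,B)$, so (A) applies. Where $t$ is invertible, the inverse isometry is $u\mapsto(u,0,-t^{-1}v^*u)$. The identification of the cokernels is therefore the identity there, in particular at the generic points of $F$. ∎

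For invertible $G$, substitution in the definition gives
$$\mathcal V(v,B)=\mathcal V(vG+ty,B')\quad\text{if}\quad B'\equiv G^TBG+G^Tv^*y \bmod t.\tag{1.3}$$
Multiplying $t$ by a unit divides $B$ by that unit.

Now let $N\subseteq\mathcal V|_D$ be an isotropic locally free subsheaf, defined on a dense open subset of $D$ along which $\mathcal V$ is locally free. Consider the pairs $(v,B)$ in which $v$ lifts a local basis of $N$, identified according to (1.3). For fixed $v$, only the skew part of $B$ modulo $t$ can vary. So these classes form a torsor $\mathcal T(N)$ under $\wedge^2\check N\otimes L(-D)$.

A rational section $\tau$ of $\mathcal T(N)$ defines a lattice $\mathcal V^\tau$, equal to $\mathcal V(v,B)$ at the generic points of $D$ and to $\mathcal V$ outside $D$. Wherever $\tau$ is represented by a pair as in lemma 1.2, the stalk of $\mathcal V^\tau$ is $\mathcal V(v,B)$. If this happens at every curve of $D\cap F$, then $\mathcal V^\tau$ is a model. When $N$ has rank one, $\tau$ is unique and we call $\mathcal V^\tau$ the *neighbour* along $N$.

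**Lemma 1.4.** *Let $Y$ be an affine variety and $V=(\mathcal O^h\oplus\mathcal O^h)\perp V_0$, with the first summand hyperbolic and $V_0$ free. Let $s\colon\mathcal O^g\to V$ be isotropic, where $h=g+\rho$ and $1\le\rho\le3$. Let $Y'\subseteq Y$ be an open set on which $s$ is regular and $b$ has rank $\ge2g+6$.*

*Then there is a free regular isotropic $N_+\subseteq V$ of rank $h$ such that $s^*\colon N_+\to\mathcal O^g$ is surjective on $Y'$ outside a closed subset of codimension $\ge\min(\rho+1,3)$.*

*Proof.* Let $\mathbb A$ be the affine space of constant matrices $\psi\colon\mathcal O^h\to V_0$ and $\omega=-\omega^T$. Each point of $\mathbb A$ gives a regular isotropic map
$$c\mapsto\big(c,(\omega-\tfrac12\psi^*\psi)c,\psi c\big).$$
Fix $y\in Y'$, and let $a$ be the rank of $b$ at $y$. Then $\mathbb A$ is open in the variety of regular isotropic $h$–planes of the fibre $V(y)$. That variety is an affine bundle over the variety of isotropic $h$–planes of $V(y)/\mathrm{rad}$, which has pure dimension $h(a-h)-\binom{h+1}2$.

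Let $p\ne0$ be isotropic in $V(y)/\mathrm{rad}$. Passing to $p^\perp/p$, we see that the planes containing $p$ have codimension $a-h-1$, and that the other planes orthogonal to $p$ have codimension $\ge h$. Now let $[p]$ vary in the $\mathbb P^{g-1}$ defined by $s(y)$. Surjectivity at $y$ fails in codimension at least
$$\min(\rho+1,a-2g-\rho)\ge\min(\rho+1,3).$$
A general point of $\mathbb A$ therefore works. ∎

**Proposition 1.5.** *$\mathcal F$ has a model of rank $r$.*

*Proof.* The given resolution is a model, and adding $\mathcal O\oplus L$ raises its rank by $2$. Integers larger than $r$ are admissible, so it suffices to pass from a model $\mathcal V$ of rank $r+2$ to one of rank $r$.

As $r+2\ge9$, the space $W$ is isotropic. By (B) and weak approximation, there is an isotropic line in $W$ whose intersection with $\mathcal V$ is regular at the generic points of $F$. This intersection is an invertible sheaf, and we denote a local generator by $s$. It is regular at the other points of codimension one as well. So there are only finitely many curves $C\subseteq F$ at which $s$ is not regular. We call them *bad*, and we first remove them.

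At a bad curve $C$, fact (B) shows that $\mathcal V$ has two hyperbolic planes as a summand on an étale neighbourhood. Lemma 1.4 with $g=\rho=1$ gives a regular isotropic $N_+\subseteq\widehat{\mathcal V}_C$ such that $J_C:=b(s,N_+)$ is primary to the maximal ideal $\mathfrak m$.

Let $D$ be a general surface of large degree containing the closures of the subschemes defined by the $J_C$. It is reduced, it has no component in $F$, and its equation $t$ at $C$ lies in $J_C\setminus\mathfrak mJ_C$. Hence $t=b(s,\widehat v)$ for some $\widehat v\in N_+\setminus\mathfrak mN_+$, and this $\widehat v$ is regular isotropic. At each other curve of $D\cap F$, use (B) to choose $\widehat v$ in the completed stalk so that $(s,\widehat v)$ is a regular isotropic frame.

Over the function field of a component of $D$, the isotropic vectors orthogonal to $s$ form the product of a line with the cone of zeros in $s^\perp/s$. The latter form is isotropic by (B). By (C), there is a rational section $v$ of $\mathcal V|_D$, nonzero on every component, isotropic and orthogonal to $s$, and arbitrarily close to all the $\widehat v$. The neighbour $\mathcal V'$ along $v$ is a model. At the curves of $D\cap F$ it equals $\mathcal V(v,B)$ and contains $s$.

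We check that $s$ is regular in $\mathcal V'$ at these curves.

- At a curve which is not bad, there is $u\in\mathcal V_C$ with $b(v,u)=0$ and $b(s,u)=1$. This $u$ lies in $\mathcal V'$.
- At a bad curve, lift $v$ so that $v\equiv\widehat v$ modulo a power of $\mathfrak m$ not containing $t$. Then $b(s,v)=t\gamma$ with $\gamma$ a unit. Choose $u$ with $b(v,u)=B$. Then $u-t^{-1}v\in\mathcal V'$, and its product with $s$ is $b(s,u)-\gamma$. This is a unit since $b(s,u)\in\mathfrak m$.

So we may assume that there are no bad curves. The reflexive hull of the image of $\mathcal V\cap s^\perp$ in $s^\perp/Ks$ is then a model of rank $r$, by (A). ∎

## 2. Proof of theorems 0.3 and 0.5

Everything now rests on the following statement.

**Claim 2.1.** *Let $\mathcal V\subseteq W$ be a model of rank $r$, let $Z$ be the finite set where it is not free, and let $z\in Z$.*

*i) There is a model in $W$ which is free at $z$ and equal to $\mathcal V$ near $\Sigma\setminus\{z\}$.*

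*ii) If $z\notin\Sigma$, there is a model in $W$ which is locally free outside $Z\setminus\{z\}$.*

*Proof of theorem 0.5.* Start from proposition 1.5. Repeated use of i) gives a model which is free at the points of $\Sigma$. Repeated use of ii) then gives a locally free model. ∎

*Proof of theorem 0.3.* Sequence (0.1) gives $c_1(\mathcal F)=2c_1(\mathcal E)+r(d+\delta)$, so the congruence is necessary. Conversely, [C–C] provides a symmetric resolution of some rank $r_0$. If $d+\delta$ is odd, the congruence gives $r_0\equiv r\pmod 2$. If $d+\delta$ is even, we arrange this by adding, if needed, the identity map of $\mathcal O(-(d+\delta)/2)$. Now apply theorem 0.5. ∎

For a set of nodes we have $c_1(\mathcal F)=d$, and every $r\ge7$ is admissible. This proves the first part of corollary 0.4.

We turn to the claim. Put $\rho:=2$ in case i) and $\rho:=3$ in case ii), so that $r-\mu(z)\ge2\rho$. If $U$ is the punctured spectrum of a regular local ring of dimension $3$, then $H^1$ of a vector bundle on $U$ has finite length, and it vanishes exactly when the bundle is free. In particular, an extension of free bundles on $U$ is free.

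The first lemma makes $\mathcal V$ free at the price of raising its rank. The argument is of a known kind: compare [O–P–S–S] and the hyperbolic extensions of [Ku].

**Lemma 2.2.** *Let $U$ be the punctured spectrum of $R:=\mathcal O_{X,z}$. There are a free $R$–module $V$, with a form whose cokernel is $\mathcal F_z$, and an isotropic map $s\colon R^g\to V$, such that on $U$ the map $s$ is regular and $s^\perp/s\cong\mathcal V$.*

*Proof.* Add to $\mathcal V|_U$ a hyperbolic plane with basis $p,p'$. A local section $\epsilon$ of $\mathcal V$ acts on the sum by the Eichler transformation
$$p\mapsto p,\qquad u\mapsto u-b(u,\epsilon)p,\qquad p'\mapsto p'+\epsilon-\tfrac12b(\epsilon,\epsilon)p.$$
This is an action of the additive group $\mathcal V$ by isometries. Twisting by a nonzero class $\epsilon\in H^1(U,\mathcal V)$ gives a bundle $\mathcal V_1$ with a regular isotropic section $p$ such that $p^\perp/p=\mathcal V$.

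The quotient $\mathcal V_1/p$ is the extension of $\mathcal O$ by $\mathcal V$ with class $\epsilon$. Hence $H^1(\mathcal V_1)$ embeds in $H^1(\mathcal V_1/p)=H^1(\mathcal V)/R\epsilon$. After finitely many steps, say $g$, we reach a free bundle. It has a regular isotropic subbundle $P$ with $P^\perp/P=\mathcal V$, and $P$ is free, being an iterated extension of copies of $\mathcal O$. The form and the map $s$ from $P$ extend over $z$. The cokernel is $\mathcal F_z$, because both have depth $\ge2$ and they agree on $U$. ∎

**Lemma 2.3.** *Let $U$ be the punctured spectrum of a regular local ring of dimension $3$, let $t\neq0$ lie in the maximal ideal, and let $V$ be a vector bundle with a form on $U$. Let $N'\subseteq V$ be a regular isotropic subbundle of rank $\rho$ with $N'^\perp/N'$ free. Let $\xi$ be a surjection of $N'$ onto an invertible sheaf on $U\cap\{t=0\}$, with free kernel $N''$.*

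*Then $\mathcal T(\ker\xi|_{t=0})$ has a section $\tau$ for which $V^\tau$ is free.*

*Proof.* Near a point of $\{t=0\}$, choose a basis $e_1,\dots,e_\rho$ of $N'$ with $N''=\langle e_1,\dots,e_{\rho-1},te_\rho\rangle$, and put $v:=(e_1,\dots,e_{\rho-1})$. Since $N'$ is isotropic, (1.3) shows that the pairs $(v,0)$ glue to a section $\tau$.

Write locally $V=\langle e_i,f_i\rangle\perp V_0$ as in (A). Then $V^\tau$ is obtained by replacing $e_i,f_i$ with $t^{-1}e_i,tf_i$ for $i<\rho$. So $V^\tau$ has a filtration with quotients $t^{-1}N''$, $N'^\perp/N'$ and the dual of $t^{-1}N''$. All three are free. ∎

For a closed point $x$ of a surface $D=\{t=0\}\subseteq X$, let $D_x$ be the punctured spectrum of $\mathcal O_{D,x}$. Let $\widehat U_x\supseteq D_x$ be the punctured spectrum of the $t$–adic completion of $\mathcal O_{X,x}$. Sections of $\mathcal T$ depend only on data modulo $t^2$, and freeness can be tested after completion. So we may apply lemma 2.3 on $\widehat U_x$ to obtain lattices which are free at $x$.

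**Proposition 2.4.** *There is an integral surface $D\not\subseteq F$ through $z$, containing no other point of $Z\cup\Sigma$, with the following properties.*

*a) The set $F\cap\operatorname{Sing}D$ is finite.*

*b) On $\widehat U_z$ there are $N'\subseteq\mathcal V$ of rank $\rho$ and $\xi_z\colon N'\to T$ as in lemma 2.3.*

*c) For every finite $S_1\subseteq D\setminus\{z\}$ there is a smooth closed subscheme $\Gamma\subseteq D\setminus\{z\}$ of pure dimension one which misses $S_1$, meets $\operatorname{Sing}D$ in a finite set, and whose ideal $I_\Gamma\subseteq\mathcal O_D$ is isomorphic to $T$ on $D_z$.*

*Proof.* **A cover of $X$.** Take $V$ and $s$ from lemma 2.2. The form on $V$ has rank $\ge2g+2\rho$ at $z$, so it has a diagonal summand with $2g+2\rho$ unit entries. Let $\pi\colon Y\to X$ be the normalization in the field generated by their square roots. It is étale over $z$. Fix $y\in\pi^{-1}(z)$.

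The residue extensions of $\pi$ have degree a power of $2$, hence are separable. So the open set $Y_0$ where $Y$ is smooth and $d\pi$ has rank $\ge2$ has a complement of dimension $\le1$.

Lemma 1.4, applied near $y$, gives a regular isotropic $N_+\subseteq V\otimes\mathcal O_{Y,y}$ of rank $g+\rho$ and an exact sequence
$$0\to N'\to N_+\xrightarrow{s^*}\mathcal O_{Y,y}^g\to H\to0$$
with $H$ of finite length. Locally on the punctured spectrum we can write $N_+=N'\oplus P'$, with $P'$ dual to $P:=\operatorname{im}s$. Then $V=(P\oplus P')\perp\mathcal V$. Thus $N'$ is a regular isotropic subbundle of $\mathcal V$ there, and
$$N'^\perp/N'\cong(N_+^\perp\cap P^\perp)/N'\cong N_+^\perp/N_+$$
is free. The module $N'$ is not free, since $\mathcal V_z$ is not.

**The surface.** Let $\mathcal G$ be a second syzygy sheaf of the skyscraper sheaf $H$ on $Y$. It is locally free outside $y$. By Schanuel's lemma, after adding trivial summands we have $\mathcal G_y\cong N'\oplus(\text{free})$. Take a general map
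$$\alpha\colon\mathcal O_Y(-l)^{\operatorname{rk}\mathcal G}\to\mathcal G,\qquad l\gg0,$$
and put $T:=\operatorname{coker}\alpha$. At $y$ the map $\alpha$ is onto the free summand, so we get an exact sequence
$$0\to\mathcal O_{Y,y}^\rho\to N'\to T_y\to0.$$

On $Y\setminus\{y\}$ the sections of $\mathcal G(l)$ separate points and generate first order jets. The usual dimension counts then give the following.

- The map $\alpha$ has corank $\le1$, so $T$ is invertible on the divisor $\{\det\alpha=0\}$.
- This divisor is smooth in $Y_0\setminus\{y\}$ and has only finitely many points outside $Y_0$.
- It contains no component of $\pi^{-1}(F)$, and no point $\ne y$ over $Z\cup\Sigma$.

Its closure passes through $y$, because $N'$ is not free. It has at most an isolated singularity there, so exactly one component $\widetilde D$ contains $y$. Put $D:=\pi(\widetilde D)$.

Let $\Xi$ be the family of subschemes of length $2$ of $Y_0\setminus\{y\}$ which lie in fibres of $\pi$. Each fibre contains finitely many of them, since $\dim\ker d\pi\le1$. For a given member, lying on $\{\det\alpha=0\}$ is a condition of codimension $2$ on $\alpha$. Hence the members lying on $\widetilde D$ form a family of dimension $\le1$, and only finitely many of them lie over $F$. So $\widetilde D\to D$ is an isomorphism near all but finitely many points of $D\cap F$. This proves a).

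The point $y$ is the only point of $\widetilde D$ over $z$, and $\pi$ is étale at $y$. So $\widetilde D\to D$ is an isomorphism near $z$, an equation $t$ of $D$ is an equation of $\widetilde D$ at $y$, and $\mathcal O_{X,z}$ and $\mathcal O_{Y,y}$ have the same $t$–adic completion. This proves b).

Finally, let $\widetilde\Gamma\subseteq\widetilde D\setminus\{y\}$ be the zero scheme of a general section of $\mathcal Hom(T,\mathcal O_{\widetilde D})(l')$, with $l'\gg0$. This linear system embeds $\widetilde D\setminus\{y\}$. Hence $\widetilde\Gamma$ is smooth, lies in $Y_0$, misses $\pi^{-1}(S_1)$, has no component over $\operatorname{Sing}D$, and contains no member of $\Xi$. So $\pi$ embeds it as a closed subscheme $\Gamma$ of $D\setminus\{z\}$, and c) holds. ∎

Put $E:=k(D)$. Let $N_E^0\subseteq N_E\subseteq\mathcal V\otimes E$ be the generic fibres of $\ker\xi_z|_D\subseteq N'|_D$. They are isotropic, of dimensions $\rho-1$ and $\rho$. We call such a subspace *regular at a curve* $C\subseteq D$ if it is spanned by a regular frame of $\mathcal V\otimes\mathcal O_{D,C}$.

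**Lemma 2.5.** *After transporting $(N',\xi_z)$ by an isometry of $\mathcal V_z$, we may assume that $N_E$ is regular at every curve of $D$ not contained in $F$, and that $N_E^0$ is regular at every curve of $D\cap F$.*

*Proof.* Whatever the isometry, regularity holds at the curves through $z$ by b). It also holds at the curves not contained in $F\cup\operatorname{Sing}D$, where $\mathcal O_{D,C}$ is a discrete valuation ring and $b$ is non–degenerate. Finitely many curves $C$ remain, none of them through $z$.

If $C\not\subseteq F$, the form has rank $\ge7$ at $C$, so by (B) it has a regular isotropic $3$–frame over $\widehat{\mathcal O}_{D,C}$. If $C\subseteq F$, it has rank $\ge6$, and so it has a regular isotropic $2$–frame. Let $E_w$ be the completions in (C). By Witt's theorem there are $\gamma_w\in SO(\mathcal V\otimes E_w)$ taking a fixed basis of $N_E$, respectively $N^0_E$, into these frames. Determinant one can be achieved because $2\rho<r$.

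By (C), it suffices to approximate $(\gamma_w)$ by an isometry of $\mathcal V_z$. Let $\wedge^2\mathcal V_z$ act on $\mathcal V_z$ by
$$(a\wedge a')u=b(a',u)a-b(a,u)a'.$$
For $\eta\in\mathfrak m_z\wedge^2\mathcal V_z$, the Cayley transform $(1+\eta)(1-\eta)^{-1}$ is an isometry of $\mathcal V_z$. These $\eta$ span the skew–adjoint operators over $E$, and Cayley transforms are dense in $SO(\mathcal V\otimes E_w)$. So we only need $\mathcal O_{D,z}$ to be dense in $\prod E_w$.

Let $A$ be the semilocal ring of $D$ at $z$ and the curves $C$, and let $f\in A$ vanish on these curves but not at $z$. By the Chinese remainder theorem, $A$ is dense in $\prod\widehat{\mathcal O}_{D,C}$. Hence $A[1/f]\subseteq\mathcal O_{D,z}$ is dense in $\prod E_w$. ∎

*Proof of claim 2.1 i).* Here $N^0_E$ is a line. The neighbour along it is a model by lemmas 1.2 and 2.5, and it is free at $z$ by lemma 2.3. It equals $\mathcal V$ outside $D$. ∎

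This neighbour may have new singular points on $D$. In case ii) we avoid them by modifying along a plane. The skew part of $B$ can then be used to make $B$ invertible wherever the plane fails to be regular.

From now on $\rho=3$. Put $N:=N_E\cap\mathcal V|_D$ on $D\setminus\{z\}$. By a) and lemma 2.5, there is a finite set $S_1\subseteq D\setminus\{z\}$ outside which:

- $D$ is smooth along $F$;
- $N$ is a subbundle of rank $3$, regular off $F$;
- each fibre of $N$ meets the radical of $b$ in dimension $\le1$.

Choose $\Gamma$ as in c). The finite set $S_2:=\Gamma\cap\operatorname{Sing}D$ misses $S_1$ and $F$. Put $S:=\{z\}\cup S_1\cup S_2$, and let $j\colon D^\circ:=D\setminus S\to D$ be the inclusion. On $D^\circ$ the sheaves $I_\Gamma$ and $\mathcal M:=\det N\otimes I_\Gamma$ are invertible. Define
$$\mathcal H:=j_*\mathcal Hom(N,\mathcal M),\qquad\mathcal A:=j_*\big(I_\Gamma\otimes L(-D)\big).$$
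These sheaves are coherent, because $S$ has codimension $2$ in $D$.

If $\xi\colon N\to\mathcal M$ is surjective with kernel $N_\xi$, then $\wedge^2\check N_\xi=I_\Gamma$. So $\mathcal T(N_\xi)$ is a torsor under $\mathcal A$ outside $S$.

**Lemma 2.6.** *For each $x\in S$ there is $\xi_x\in\mathcal H_x$ with the following property for all $e\gg0$. Every $\xi\in\xi_x+\mathfrak m_x^{e+1}\mathcal H_x$ is surjective on $D_x$, and $\mathcal T(N_\xi)$ has a section $\tau_x$ on $D_x$ such that $\mathcal V^\tau$ is free at $x$ for all $\tau\in\tau_x+\mathfrak m_x^e\mathcal A_x$.*

*Proof.* We first find a surjective $\xi_x$ with regular kernel on $D_x$, such that every $\xi$ close to it is surjective and admits one section $\tau_x$ with $\mathcal V^{\tau_x}$ free at $x$.

**The case $x=z$ or $x\in S_2$.** For $x=z$, the sheaf $\det N'$ is trivial, so $\mathcal M\cong T$ on $D_z$. We take $\xi_z$ from b).

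For $x\in S_2$, lift $N$ to a free regular isotropic $N'$ over the $t$–adic completion of $\mathcal O_{X,x}$. Since $\Gamma$ is smooth, $I_{\Gamma,x}$ has depth $2$ and at most two generators. So there is a surjection $\xi_x\colon N'\to I_{\Gamma,x}$, and its kernel is free.

In both cases $(N',\xi_x)$ satisfies the hypotheses of lemma 2.3. The map
$$\operatorname{End}(N')\to\mathcal H_x,\qquad\epsilon\mapsto\xi_x\epsilon$$
is surjective on the punctured spectrum, so its cokernel has finite length. Hence every $\xi$ close to $\xi_x$ equals $\xi_x(1+\epsilon)$ with $\epsilon\in\mathfrak m_x\operatorname{End}(N')$. As $1+\epsilon$ is invertible, lemma 2.3 applies to $\xi$ too, and gives $\tau_x$.

**The case $x\in S_1$.** Here $\mathcal M=\det N$ on $D_x$. Let $v_1,v_2$ be general $k$–linear combinations of generators of $N_x$. They fail to be regular in codimension $2$ off $F$, and in codimension $1$ on $D\cap F$. So they are regular on $D_x$. Put $\xi_x:=v_1\wedge v_2\wedge(\cdot)$.

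The preceding argument, applied to $\operatorname{End}(N|_{D_x})$, shows that every $\xi$ close to $\xi_x$ is surjective on $D_x$ with free kernel. Since $\mathcal V_x$ is free and $\mathcal O_{D,x}$ has depth $2$, a basis of this kernel extends over $x$ and lifts to a map $v\colon\mathcal O_{X,x}^2\to\mathcal V_x$. Complete it to a pair $(v,B)$. The determinant of
$$B(x)+\lambda\begin{pmatrix}0&1\\-1&0\end{pmatrix}\tag{2.6.1}$$
is a monic quadratic polynomial in $\lambda$. So we can take $B$ invertible, and lemma 1.2 gives $\tau_x$.

**Changing $\tau_x$.** For $\xi\in\mathcal H_x$ define
$$\theta_\xi\colon\wedge^2\mathcal V_x\to\mathcal A_x,\qquad a\wedge a'\mapsto b(a,\cdot)|_N\wedge b(a',\cdot)|_N\wedge\xi.$$
Since $\ker\xi_x$ is regular on $D_x$, the image of $\theta_{\xi_x}$ contains $\mathfrak m_x^e\mathcal A_x$ for $e\gg0$. The map $\theta_\xi$ is linear in $\xi$. So by Nakayama's lemma its image contains $\mathfrak m_x^e\mathcal A_x$ for every $\xi\in\xi_x+\mathfrak m_x^{e+1}\mathcal H_x$.

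For $\eta\in\wedge^2\mathcal V_x$, consider the isometry
$$\gamma:=(1+t\eta/2)(1-t\eta/2)^{-1}\equiv1+t\eta \bmod t^2$$
of $\mathcal V_x$. At the generic point of $D$, formula (1.3) gives
$$\gamma\,\mathcal V(v,B)=\mathcal V(\gamma v,B)=\mathcal V(v,B-v^*\eta v).$$
The skew form $v^*\eta v$ on $N_\xi$ is $\theta_\xi(\eta)$, up to sign. Therefore changing $\tau_x$ by an element of $\operatorname{im}\theta_\xi$ does not change the isomorphism class of the stalk at $x$. ∎

*Proof of claim 2.1 ii).* Fix an $e$ which works in lemma 2.6 for all $x\in S$. Let $I\subseteq\mathcal O_D$ be the ideal of $S$, and trivialize an ample sheaf $\mathcal O(1)$ near each point of $S$. Choose $m$ so large that $I^{e+1}\mathcal H(m)$ and $I^e\mathcal A(m)$ are globally generated and have $H^1=0$.

The sections $\xi$ of $\mathcal H(m)$ with $\xi\equiv\xi_x\bmod\mathfrak m_x^{e+1}\mathcal H_x$ for all $x\in S$ form a nonempty affine space. Take a general one. It is surjective on $D^\circ$, since $\operatorname{rk}N=3>\dim D$. At a chosen point of each curve of $D^\circ\cap F$, its kernel meets the radical of $b$ trivially. So $N_\xi$ is a bundle of rank $2$ on $D^\circ$, regular outside a finite set $S_3$.

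Consider the local sections $\tau$ of $j_*\mathcal T(N_\xi)$ which satisfy $\tau\in\tau_x+\mathfrak m_x^e\mathcal A_x$ at the points $x\in S$. They form a torsor under $I^e\mathcal A(m)$ on the whole of $D$. By the choice of $m$ this torsor has global sections. By global generation and (2.6.1), a general one $\tau$ has $B$ invertible at each point of $S_3$.

The lattice $\mathcal V^\tau$ is free at the points of $S$ by lemma 2.6. By lemma 1.2 it is free along $D^\circ$, and it is a model. Outside $D$ it equals $\mathcal V$. ∎

## 3. Examples and applications

### 3.1. The ranks $7$ and $8$ are needed

We prove the second part of corollary 0.4. Choose monomials $m_1,\dots,m_r$ in $x_0,\dots,x_3$ as follows.

| case | $r$ | monomials | sum of degrees |
|---|---|---|---|
| $d$ odd, $\delta=0$ | $7$ | the four variables and three squarefree cubics | $13$ |
| $d$ even, $\delta=0$ | $7$ | the six squarefree quadrics and $x_0x_1x_2x_3$ | $16$ |
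| $d$ even, $\delta=1$ | $8$ | the four variables and the four squarefree cubics | $16$ |

Multiply $m_1$ by an even power of $x_0$, so that the degrees $d_i$ add up to $d$. Put $\mathcal E:=\bigoplus\mathcal O((d_i-d-\delta)/2)$. A symmetric map $\varphi\colon\check{\mathcal E}(-d-\delta)\to\mathcal E$ has entries of positive degrees $(d_i+d_j)/2$. So a general one is transverse to the rank strata. Its determinant defines a nodal surface $F$, and its corank $2$ locus $\Delta$ is a $\delta/2$–even set of nodes.

If $k$ is not algebraic over a finite field, it has a nontrivial valuation. The matrices with integral coefficients which reduce to $\operatorname{diag}(m_i)$ are Zariski dense, so we may take $\varphi$ among them. Set $x_0=1$, and let $q$ be the form defined by $\varphi$ over $K=k(x_1,x_2,x_3)$.

The $m_i$ are distinct modulo squares, so comparing leading monomials shows that $\sum m_iu_i^2$ is anisotropic. Reduction for the Gauss valuation of $K$ then shows that $q$ is anisotropic. In the second case of the table, the same argument applies to $q\perp\langle1\rangle$.

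Let $\varphi'\colon\check{\mathcal E}'(-d-\delta)\to\mathcal E'$ be any symmetric map with the same $F$ and $\Delta$. The cokernels $\mathcal F$ and $\mathcal F'$ are $\delta/2$–quadratic of rank one, and both fail to be invertible exactly on $\Delta$. The class group of a completed node is $\mathbb Z/2$, so they differ by an invertible sheaf with trivial square. That sheaf is trivial, since $F$ is simply connected by Grothendieck's Lefschetz theorem. Thus $\mathcal F\cong\mathcal F'$.

As $\operatorname{End}\mathcal F=k$, we can rescale this isomorphism so that it respects the pairings induced by $\varphi$ and $\varphi'$. Hence the generic forms $q$ and $q'$ have the same second residue at every prime divisor of $\mathbb A^3$.

By Milnor's exact sequence ([La], chapter IX), applied to one variable at a time, a Witt class over $K$ with no such residues comes from $W(k)=\{0,\langle1\rangle\}$. So $q'$ is Witt equivalent to $q$ or to $q\perp\langle1\rangle$. The latter changes the parity of the rank, so it can occur only when $d+\delta$ is even, that is, in the second case of the table. In every case the anisotropic part of $q'$ has dimension at least $r$. Hence $\operatorname{rk}\mathcal E'\ge r$. ∎

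### 3.2. Unramified forms

Claim 2.1 does not change the space $W$. Taking $\mathcal F=0$, we obtain the following.

*On a smooth projective threefold, a form of dimension at least $7$ over the function field which has a self–dual lattice at every prime divisor is the generic fibre of a vector bundle with an everywhere non–degenerate form.*

This was known up to Witt equivalence ([O–P–S–S], [B–W]), and up to isometry over the local rings of $X$ ([P–P]).

### 3.3. Higher dimension

Let $S:=k[x_0,\dots,x_n]$ and $p:=2^n+1$. Over $\mathbb C$, Fröberg, Ottaviani and Shapiro [F–O–S] proved that $2^n$ general forms of degree $e$ generate $S_{2e}$. We need a weaker statement in every characteristic. It follows from an incidence count in the manner of [H–L].

**Lemma 3.4.** *For $e\gg0$, the ideal generated by $p$ general forms of degree $e$ contains $S_{2e+n}$.*

*Proof.* Let $\phi\ne0$ be a linear form on $S_{2e+n}$. Let $U\subseteq S_e$ be the left kernel of the induced pairing $S_e\times S_{e+n}\to k$, and let $c\ge1$ be the rank of this pairing. The right kernel contains $US_n$. So the tangent space at $\phi$ to the locus of rank $c$ annihilates $U^2S_n$.

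For $j\ge e$, let $h_j$ be the number of monomials of degree $j$ divisible by no leading monomial of $U$. Then $h_e=c$. Count the pairs $(M,x_iM)$ of such monomials, each weighted by the exponent of $x_i$ in $x_iM$. This gives
$$(j+1)h_{j+1}\le(j+n+1)h_j.$$

A monomial of degree $2e+n$ has the form $M^2\epsilon$, where $\epsilon$ is one of $2^n$ squarefree monomials and $e\le\deg M\le e+n$. It is a leading monomial of $U^2S_n$ whenever $M$ is divisible by a leading monomial of $U$. Hence, for $e\gg0$,
$$\operatorname{codim}U^2S_n\le2^n(1+n/e)^nc\le pc.$$
So the classes $[\phi]$ of rank $c$ form a family of dimension $<pc$. For each of them, the $p$–tuples in $U^p$ have codimension $pc$ in $S_e^p$. A general $p$–tuple therefore lies in no $U^p$. ∎

*Proof of theorem 0.6.* Let $V$ be a bundle whose form has rank $\ge2p+3n$ at every point. By (A), it suffices to find a regular isotropic map $\mathcal O(-m)\to V$.

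Take a general map $V_1:=\mathcal O(-a)^{p+n}\to V$, with $a\gg0$. At a given point, it fails to be regular in codimension $>n$. Among regular maps, passing to the Gram matrix is a smooth morphism, and the first $p$ rows of a symmetric matrix of size $p+n$ are dependent in codimension $n+1$. So $V_1$ is a regular subbundle, and its first $p$ summands are regular for the form restricted to $V_1$.

The radical of each fibre of $V_1$ has dimension $\le n$. So the form on the subbundle $V_2:=V_1^\perp$ has rank $\ge p+n$ everywhere, and a general map $\mathcal O(-a')^p\to V_2$ with $a'\gg0$ is regular. Thus for $i=1,2$ we have a regular map $u_i\colon\mathcal O(-a_i)^p\to V_i$, with $a_i$ as large as we wish. Consider
$$q_i\colon H^0(V_i(m))\to H^0(L(2m)),\qquad v\mapsto b(v,v).$$

A finite linear projection $X\to\mathbb P^n$ makes $\bigoplus_{j\ge0}H^0(L(j))$ a finite $S$–module. We may assume that it is generated in degrees $\le2a_i-n$. Take $v=u_i(f_1,\dots,f_p)$, with the $f_l\in S_{m-a_i}$ general. For $m\gg0$, the map $u_i^*$ is surjective on global sections. So the image of the differential of $q_i$ at $v$ contains $\sum f_lH^0(L(m+a_i))$, which is all of $H^0(L(2m))$ by lemma 3.4.

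Hence each $q_i$ is smooth on a nonempty open set. Smooth maps are open, so there are $v_1,v_2$ in these open sets with $q_1(v_1)=-q_2(v_2)$. Then $v:=v_1+v_2$ is isotropic. It is regular, because
$$b\big(v,H^0(V_1(m))\big)=H^0(L(2m))$$
has no base points. This proves the upper bound.

For the lower bound, repeat 3.1 on $\mathbb P^n$ with the $2^n$ squarefree monomials of odd degree. Here $d$ is even and $\delta=1$. A general $\varphi$ has corank $c$ in codimension $\binom{c+1}2$. So $\binom{\mu+1}2\le n$, the hypersurface $\{\det\varphi=0\}$ is normal, and $\operatorname{End}\mathcal F=k$. The argument with residues shows that every symmetric resolution of $\mathcal F$ has rank $\ge2^n$. ∎

For $n\ge4$ we do not know whether rank $2^n$ suffices for all such sheaves with $\binom{\mu+1}2\le n$.
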